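\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsthm,amsmath}
\title{Hardy--Sobolev--Maz'ya inequalities on polyhedral cones\\ and the size of their best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xe}{\varepsilon}
\newcommand{\bX}{\mathbf{X}}
\def\finedim{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study $L^p$ Hardy inequalities, $1<p<n$, whose potentials are singular on an arbitrary finite union of subspaces or polyhedral cones. We first show that a critical Sobolev term can be added if and only if a positive multiple of $|x|^{-p}$ can be added to the potential, and that this is always possible when the singular sets share a line. In the borderline case we obtain the sharp rate at which the constant vanishes and the sharp logarithmic correction. We then determine the best constant in the inequality of Filippas, Tertikas and Tidblom, for all values of its coefficients, up to a factor depending only on the dimension, and we find its exact asymptotics at the threshold.
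\end{abstract}

\section{Introduction}

The sharp Hardy inequality in the half-space $\R^n_+=\{x_1>0\}$ leaves room for a critical Sobolev term. For $n\ge3$ and $2^*=2n/(n-2)$, Maz'ya \cite{Maz} proved that
\be\label{maz}
\int_{\R^n_+}|\nabla u|^2dx\ge\frac14\int_{\R^n_+}\frac{u^2}{x_1^2}dx+C\Big(\int_{\R^n_+}|u|^{2^*}dx\Big)^{\frac2{2^*}},\qquad u\in C_0^\infty(\R^n_+).
\ee
Let $S_n$ be the best Sobolev constant. The best $C$ in (\ref{maz}) equals $S_3$ if $n=3$ \cite{BFL}. If $n\ge4$ it is smaller than $S_n$ \cite{TT}, and no explicit formula for it is known.

Filippas, Tertikas and Tidblom \cite{FTT} replaced the potential in (\ref{maz}) by $\sum_j\beta_j|\bX_j|^{-2}$, where $\bX_j=(x_1,\dots,x_j,0,\dots,0)$. They showed that the resulting Hardy inequality holds exactly when
\be\label{beta}
\beta_1=\tfrac14-\alpha_1^2,\qquad \beta_j=(\alpha_{j-1}-\tfrac12)^2-\alpha_j^2,\quad j=2,\dots,n,
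\ee
for some $\alpha_1,\dots,\alpha_n\le0$. Their main theorem says that
\be\label{ftt}
\int_{\R^n_+}|\nabla u|^2dx\ge\sum_{j=1}^n\beta_j\int_{\R^n_+}\frac{u^2}{|\bX_j|^2}dx+C\Big(\int_{\R^n_+}|u|^{2^*}dx\Big)^{\frac2{2^*}},\qquad u\in C_0^\infty(\R^n_+),
\ee
holds with some $C>0$ if and only if $\alpha_n<0$. Interior singularities and weighted norms were treated in \cite{FTT2}. Both papers require $p=2$ and nested subspaces, and both depend on an explicit ground state.

For a single distance function there are $L^p$ versions of (\ref{maz}). The range $2\le p<n$ is studied in \cite{BFT1,FMT,FL}. The range $1<p<2$ was settled recently by Banerjee, Kijaczko and Sahu \cite{BKS}, for one affine subspace and for the mean distance to the boundary of a domain. See also \cite{PT} for perturbations of such inequalities and \cite{DPP} for optimal Hardy potentials in cones.

In this article we extend the criterion of \cite{FTT} to all $1<p<n$ and to singular sets in arbitrary position. Neither the ground state nor the Hardy constants need to be known. Let $\Omega$ be an open cone, $\emptyset\ne\Omega\ne\R^n$, and let $d(x)=\mathrm{dist}(x,\R^n\setminus\Omega)$. For a potential $V$ and $p<q\le p^*=np/(n-p)$ we put
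\begin{gather*}
Q[u]=\int_\Omega\big(|\nabla u|^p-V|u|^p\big)dx,\qquad H[u]=\int_\Omega\frac{|u|^p}{|x|^p}dx,\\
N_q[u]=\Big(\int_\Omega d^{\frac{(n-p)q}p-n}|u|^qdx\Big)^{\frac pq},\qquad
\Lambda=\inf_{0\ne u\in C_0^\infty(\Omega)}\frac{Q[u]}{H[u]}.
\end{gather*}
Thus $N_{p^*}[u]=\|u\|_{p^*}^p$. We write $Q\ge0$ if the Hardy inequality $Q[u]\ge0$ holds on $C_0^\infty(\Omega)$.

Let $K_1,\dots,K_\ell\subset\R^n$ be closed convex cones, each defined by finitely many homogeneous linear inequalities, and let $d_i=\mathrm{dist}(\cdot,K_i)$. Subspaces and half-spaces are allowed. We call the pair $(\Omega,V)$ \emph{polyhedral} if
\[
\Omega=\R^n\setminus(K_1\cup\dots\cup K_\ell),\qquad V=P(1/d_1,\dots,1/d_\ell),
\]
where $P:[0,\infty)^\ell\to\R$ is positively homogeneous of degree $p$ and H\"older continuous on bounded sets. Examples are $\sum\beta_id_i^{-p}$ with coefficients of either sign, $\mu d^{-p}$, and $\mu\prod d_i^{-s_i}$ with $s_i\ge0$, $\sum s_i=p$. Our first result is the following.

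\medskip\noindent
\textbf{Theorem A} (\textbf{Hardy--Sobolev--Maz'ya inequality on polyhedral cones})\\
{\it Let $1<p<n$ and $p<q\le p^*$. Let $(\Omega,V)$ be polyhedral with $Q\ge0$.\\
{\bf i)} There is a constant $C>0$ such that
\be\label{hsm}
Q[u]\ge C\,N_q[u],\qquad u\in C_0^\infty(\Omega),
\ee
if and only if $\Lambda>0$.\\
{\bf ii)} If some line through the origin lies in all the $K_i$, then $\Lambda>0$ and (\ref{hsm}) holds.}

\medskip
In (\ref{ftt}) one has $\Lambda=\alpha_n^2$, so part i) contains the theorem of \cite{FTT}. With $\ell=1$, part ii) contains the known inequalities for one subspace. Part ii) also applies to the many-particle Hardy inequality with its best constant; see Corollary \ref{many}.

We next describe what happens when $\Lambda=0$. Let $X(r)=(1+|\ln r|)^{-1}$.

\medskip\noindent
\textbf{Theorem B} (\textbf{The borderline case})\\
{\it Under the assumptions of Theorem A, suppose that $\Lambda=0$.\\
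{\bf i)} Let $S(\xe)$ be the best constant in $Q[u]+\xe H[u]\ge S(\xe)N_q[u]$. There is $c>0$ such that
\[
c\,\xe^{\frac{p+q}{2q}}\le S(\xe)\le c^{-1}\xe^{\frac{p+q}{2q}},\qquad 0<\xe\le1.
\]
{\bf ii)} There is $C>0$ such that for all $u\in C_0^\infty(\Omega\cap\{|x|<1\})$,
\be\label{log}
Q[u]\ge C\Big(\int_\Omega X(|x|)^{1+\frac qp}\,d^{\frac{(n-p)q}p-n}|u|^qdx\Big)^{\frac pq}.
\ee
The exponent $1+q/p$ cannot be decreased.}

\medskip
When the potential is singular at one point only, inequalities like (\ref{log}) are due to Filippas and Tertikas \cite{FT} for $p=2$, to Gkikas and Psaradakis \cite{GP} for general $p$, and to Barbatis, Filippas and Tertikas \cite{BFT2} for cones and $p=2$.

We now return to (\ref{ftt}) and denote its best constant by $C(\alpha)$. Set
\[
b_j=1+|\alpha_j|\quad(j<n),\qquad b_n=|\alpha_n|,\qquad M_j=\min\{b_j,\dots,b_n\},
\]
and let $W(s)=\int_0^\pi\sin^s\theta\,d\theta=\sqrt\pi\,\Gamma(\frac{s+1}2)/\Gamma(\frac s2+1)$.

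\medskip\noindent
\textbf{Theorem C} (\textbf{The best constant in the half-space})\\
{\it Let $n\ge3$ and $\alpha_1,\dots,\alpha_n\le0$.\\
{\bf i)} There is $c>0$, depending only on $n$, such that
\[
c\,\Pi(\alpha)^{\frac2n}\le C(\alpha)\le c^{-1}\Pi(\alpha)^{\frac2n},\qquad
\Pi(\alpha)=\prod_{j=1}^{n-1}\min\Big\{1,\frac{M_{j+1}}{\sqrt{b_j}}\Big\}.
\]
{\bf ii)} If $\alpha_n<0$ and
\[
C_0(\alpha)=\frac{S_n}{|\mathbb S^{n-1}|^{2/n}}\Big(\frac{2|\alpha_n|}{n-2}\Big)^{\frac{2(n-1)}n}
\prod_{j=1}^{n-1}\frac{W(2|\alpha_j|+1)}{W\big(\frac{2n|\alpha_j|+n+2-2j}{n-2}\big)^{(n-2)/n}},
\]
then
\[
\frac1{C_0(\alpha)}\le\frac1{C(\alpha)}\le\frac1{C_0(\alpha)}+\frac2{C(\alpha_1,\dots,\alpha_{n-1},-1)}.
\]
In particular $C(\alpha)/C_0(\alpha)\to1$ as $\alpha_n\to0$ with the other $\alpha_j$ fixed.}

\medskip
So although $\alpha_n$ alone decides whether $C(\alpha)$ is positive, every coefficient affects its size. For instance, $C(\alpha)$ is of order $|\alpha_1|^{-1/n}$ when $\alpha_1\to-\infty$ and $\alpha_2,\dots,\alpha_n$ are fixed with $\alpha_n<0$. We do not obtain the exact value of $C(\alpha)$, which would include that of the constant in (\ref{maz}).

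Theorem A comes from a criterion that needs no regularity of the cone or of the potential. Write $x=(y,z)\in\R^k\times\R^m$, where $k\ge1$, $m\ge0$ and $k+m=n$.

\medskip\noindent
\textbf{Theorem D} {\it Let $1<p<n$ and $\Omega=\mathcal C\times\R^m$, where $\mathcal C\subset\R^k\setminus\{0\}$ is an open cone with finitely many components. Let $V=V(y)$ be measurable and homogeneous of degree $-p$, with $d^pV$ bounded, and let $Q\ge0$. Then (\ref{hsm}) holds for every $q\in(p,p^*]$ if and only if both of the following conditions hold.\\
{\bf (a)} For every $q\in(p,p^*]$, each point of $\partial\Omega\setminus\{y=0\}$ is the centre of a ball $B$ such that (\ref{hsm}) holds on $C_0^\infty(\Omega\cap B)$ with some $C>0$.\\
{\bf (b)} Either $m\ge1$ or $\Lambda>0$.}

\medskip
For a polyhedral pair we verify (a) by induction, because blowing up at a boundary point produces a pair with one more invariant direction. This follows the pattern of Federer's dimension reduction. For a general $V$ condition (a) may fail, so the structural assumption in Theorem A cannot be replaced by a bound on $d^pV$.

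Section 2 contains the ground state representation and a localization lemma. Theorems D, A and B are proved in Section 3, and Theorem C in Section 4. The last section gives further applications and the counterexample just mentioned.

\section{Ground states and localization in cones}

Throughout this section $(\Omega,V)$ is as in Theorem D and $Q\ge0$. We write $r=|y|$, $\theta=y/r$ and $\Sigma=\mathcal C\cap\mathbb S^{k-1}$, and we note that $d\le r$. The symbol $\asymp$ means that two quantities are comparable up to positive constants.

By approximation we may use Lipschitz test functions with compact support in $\Omega$, and we may take them nonnegative. Under restriction to the components of $\Omega$, the functionals $Q$ and $H$ are additive and $N_q$ is subadditive. Also, $\Lambda$ is the least of the corresponding numbers for the components. We therefore assume that $\Omega$ is connected. If $k=1$, then $\Sigma$ is a point and angular derivatives are zero.

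Let $\nu$ be the measure with density $d^{-n}$, and for $E\subset\Omega$ put
\[
U=d^{\frac{n-p}p}u,\qquad N_q[u;E]=\Big(\int_EU^q\,d\nu\Big)^{\frac pq}.
\]
Then $N_q[u]=N_q[u;\Omega]$. Finally, let $a=(k-p)/p$ and
\[
J[\psi]=\int_\Sigma\Big((a^2\psi^2+|\nabla\psi|^2)^{\frac p2}-V|\psi|^p\Big)d\theta,\qquad
\lambda=\inf_{0\ne\psi\in C_0^\infty(\Sigma)}\frac{J[\psi]}{\int_\Sigma|\psi|^pd\theta}.
\]
Our first lemma supplies a homogeneous ground state.

\begin{lemma}\label{gs}
We have $\lambda\ge0$. There is a positive $\psi_0\in C^1(\Sigma)$ such that
\be\label{EL}
\int_\Sigma(a^2\psi_0^2+|\nabla\psi_0|^2)^{\frac{p-2}2}(a^2\psi_0\varphi+\nabla\psi_0\cdot\nabla\varphi)\,d\theta=\int_\Sigma(V+\lambda)\psi_0^{p-1}\varphi\,d\theta
\ee
for all Lipschitz $\varphi$ with compact support in $\Sigma$. The function $\phi=r^{-a}\psi_0(\theta)$ satisfies
\be\label{phi}
-\Delta_p\phi=(V+\lambda r^{-p})\phi^{p-1}\ \mbox{ weakly in }\Omega,\qquad |\nabla\phi|\le C\phi/d.
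\ee
\end{lemma}

\begin{proof}
Take $u=r^{-a}\psi(\theta)\eta(T^{-1}\ln r)\zeta(z/R)$ with fixed cutoff functions $\eta,\zeta$. Letting $R\to\infty$ and then $T\to\infty$ we obtain
\be\label{lam}
0\le\inf_u\frac{Q[u]}{\int_\Omega|u|^pr^{-p}dx}\le\lambda.
\ee
Exhaust $\Sigma$ by smooth connected open sets $\Sigma_j\Subset\Sigma$, with $\Sigma_j=\Sigma$ if $\Sigma$ is compact. Since $V$ is bounded on $\Sigma_j$, the quotient defining $\lambda$ has a nonnegative minimizer $\psi_j\in W_0^{1,p}(\Sigma_j)$. The minima $\lambda_j$ decrease to $\lambda$, and $(\psi_j,\lambda_j)$ satisfies (\ref{EL}) on $\Sigma_j$.

We have $k-1-(a+1)(p-1)=a$ and $k-1-p-a(p-1)=a-1$. Hence one integration by parts in $r$ shows that $\phi_j=r^{-a}\psi_j$ solves the equation in (\ref{phi}), with $\lambda_j$ in place of $\lambda$, where $\theta\in\Sigma_j$.

We use the following consequence of the Harnack inequality \cite{Ser} and of the $C^{1,\gamma}$ estimates \cite{DiB,Tol}. If $w\ge0$ is a weak solution of $-\Delta_pw=V_1w^{p-1}$ in the unit ball and $|V_1|\le A$, then on the ball of radius $1/2$ one has $\|w\|_{C^{1,\gamma}}\le C\inf w$, with $C$ and $\gamma$ depending only on $n,p,A$.

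It follows that $\phi_j>0$. After normalizing at a fixed point, a subsequence converges in $C^1_{\rm loc}(\Omega)$ to a positive function $\phi=r^{-a}\psi_0$, and both equations pass to the limit. The same estimate, rescaled to the ball $B(x,d(x)/2)$, gives the gradient bound.
\end{proof}

For $\xi,\eta\ge0$ let $F(\xi,\eta)=\eta^2(\xi+\eta)^{p-2}$, with $F(\xi,0)=0$. This function is homogeneous of degree $p$ and increasing in $\eta$. It changes by a bounded factor when either argument does. Moreover
\be\label{Fup}
F\le\min\{\eta^p,\xi^{p-2}\eta^2\}\quad(p\le2),\qquad F\le C(\eta^p+\xi^{p-2}\eta^2)\quad(p>2).
\ee
We recall from \cite{PTT} that for vectors $\mathbf A,\mathbf B\in\R^n$,
\be\label{vec}
|\mathbf A+\mathbf B|^p-|\mathbf A|^p-p|\mathbf A|^{p-2}\mathbf A\cdot\mathbf B\asymp F(|\mathbf A|,|\mathbf B|),
\ee
with constants depending only on $p$. For a locally Lipschitz $u\ge0$ we write
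\[
u=\phi v,\qquad e_u=F(v|\nabla\phi|,\phi|\nabla v|).
\]
Part (i) of the next lemma is the ground state representation of \cite{PTT}.

\begin{lemma}\label{energy}
(i) If $u$ has compact support in $\Omega$, then
\be\label{rep}
Q[u]-\lambda\int_\Omega u^pr^{-p}dx\asymp\int_\Omega e_u\,dx.
\ee
In particular $\int e_u\,dx\le CQ[u]$, and $\lambda=\Lambda$ if $m=0$.\\
(ii) For every $\xe>0$,
\be\label{split}
\phi|\nabla v|\le\xe\,u/d+C_\xe\,e_u^{1/p}.
\ee
(iii) If $0\le\chi\le1$ is locally Lipschitz, then
\be\label{cut}
e_{\chi u}\le C\chi^pe_u+CF(\chi v|\nabla\phi|,u|\nabla\chi|).
\ee
If $r|\nabla\chi|$ is bounded, the last term is at most $Cu^pd^{1-p}r^{-1}$.
\end{lemma}

\begin{proof}
Test (\ref{phi}) with $\phi v^p$. This shows that the left side of (\ref{rep}) is the integral of the left side of (\ref{vec}), with $\mathbf A=v\nabla\phi$ and $\mathbf B=\phi\nabla v$. Together with (\ref{lam}) this proves (i).

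At a point where $\phi|\nabla v|>\xe u/d$ we have $v|\nabla\phi|\le C\xe^{-1}\phi|\nabla v|$. Hence $e_u\ge c_\xe(\phi|\nabla v|)^p$ there, which gives (ii).

Inequality (\ref{cut}) follows from $F(\xi,\eta_1+\eta_2)\le CF(\xi,\eta_1)+CF(\xi,\eta_2)$. The last assertion follows from (\ref{Fup}), since $v|\nabla\phi|\le Cu/d$ and $d\le r$.
\end{proof}

Lower order terms will be absorbed by means of an exponent close to $p$. Given $\delta\in(0,1]$, choose $q_0\in(p,p^*]$ with $n(1-p/q_0)\le\delta/2$. Let $0<\tau\le1$. Suppose that $E\subset\Omega$ has Lebesgue measure at most $C\rho^n$ and that $d\le\tau\rho$ on $E$. Then H\"older's inequality gives
\be\label{hold}
\int_Ed^{\delta-p}u^pdx\le N_{q_0}[u;E]\Big(\int_Ed^{\frac{\delta q_0}{q_0-p}-n}dx\Big)^{1-\frac p{q_0}}\le C\rho^\delta\tau^{\delta/2}N_{q_0}[u;E].
\ee

We now divide $\Omega$ into cells. For $\iota=(i,h)\in\mathbb Z\times\mathbb Z^m$ let
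\begin{align*}
D_\iota&=\{x\in\Omega:\ 2^i\le r<2^{i+1},\ z\in2^i(h+[0,1)^m)\},\\
D_\iota^*&=\{x\in\Omega:\ 2^{i-1}<r<2^{i+2},\ z\in2^i(h+(-1,2)^m)\}.
\end{align*}
Write $\iota'\sim\iota$ if $D_{\iota'}$ meets $D_\iota^*$. Each index is related to a bounded number of indices, in either direction, and the $D_\iota^*$ have bounded overlap. Put
\[
\Omega_\tau=\{x\in\Omega:\ d\ge\tau r\},\qquad G_\iota=\int_{D^*_\iota\cap\Omega_\tau}U^p\,d\nu.
\]
The set $\Omega_\tau$ has the form $\{\theta\in\Sigma_\tau\}$ with $\Sigma_\tau\subset\Sigma$ compact. The following lemma reduces our problem to this region, where the size of $\phi$ is known.

\begin{lemma}\label{loc}
Assume condition (a). Let $p<q\le p^*$ and $\kappa\ge0$, and put $\omega=X(r)^\kappa$, $\omega_\iota=X(2^i)^\kappa$. There are $\tau\in(0,1)$ and $C$ such that for all test functions $u\ge0$,
\be\label{locest}
\Big(\int_\Omega\omega^{q/p}U^q\,d\nu\Big)^{\frac pq}\le CQ[u]+C\big\|(\omega_\iota G_\iota)\big\|_{\ell^{q/p}}.
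\ee
\end{lemma}

\begin{proof}
Choose $q_0$ as in (\ref{hold}) with $\delta=1$, and let
\[
Y_\iota=N_q[u;D_\iota]+N_{q_0}[u;D_\iota],\qquad E_\iota=\int_{D^*_\iota}e_u\,dx.
\]
We first show that
\be\label{cell}
Y_\iota\le CE_\iota+C\int_{D_\iota^*}u^pd^{1-p}r^{-1}dx.
\ee
The density $e_u$ depends on $\phi$ only through $\nabla\phi/\phi$, which is independent of $z$ and homogeneous of degree $-1$. By dilation and translation in $z$ it therefore suffices to take $\iota=(0,0)$.

Every point of the compact set $\overline{D_\iota}$ is the centre of a ball in which (\ref{hsm}) holds for both $q$ and $q_0$. At points of $\partial\Omega$ this is (a). At points of $\Omega$ it follows from the Poincar\'e and Sobolev inequalities, since $V$ is locally bounded. We shrink the balls so that their intersections with $\Omega$ lie in $D_\iota^*$. We then choose finitely many smooth functions $0\le\chi_j\le1$, each supported in one of the balls, such that the sets $\{\chi_j=1\}$ cover $\overline{D_\iota}$. Then $Y_\iota\le C\sum_jQ[\chi_ju]$, and (\ref{cell}) follows from Lemma \ref{energy}(i), (iii).

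The part of the integral in (\ref{cell}) taken over $\Omega_\tau$ is at most $G_\iota$. To the remaining part we apply (\ref{hold}) with $\rho=2^{i+2}$. This gives
\[
Y_\iota\le C(E_\iota+G_\iota)+C\tau^{1/2}\sum_{\iota'\sim\iota}Y_{\iota'},
\]
where $C$ does not depend on $\tau$. Only finitely many $Y_\iota$ are nonzero, and $\omega_{\iota'}\asymp\omega_\iota$ when $\iota'\sim\iota$. Multiply by $\omega_\iota$ and take the $\ell^{q/p}$ norm. For small $\tau$ the last term is absorbed. Since
\[
\|(\omega_\iota E_\iota)\|_{\ell^{q/p}}\le\sum_\iota E_\iota\le CQ[u],
\]
and the left side of (\ref{locest}) is at most $C\|(\omega_\iota Y_\iota)\|_{\ell^{q/p}}$, the lemma follows.
\end{proof}

\section{Sobolev remainder terms}

We keep the notation of Section 2. The lower bounds in Theorems A, B and D all come from the following result.

\begin{theorem}\label{lift}
Let $(\Omega,V)$ be as in Theorem D, with $Q\ge0$. Assume (a), and let $p<q\le p^*$.\\
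(i) If $m\ge1$, then (\ref{hsm}) holds.\\
(ii) If $m=0$, then (\ref{log}) holds, and for all $u\in C_0^\infty(\Omega)$,
\be\label{interp}
N_q[u]\le C\,Q[u]^{\frac{q-p}{2q}}\big(Q[u]+H[u]\big)^{\frac{q+p}{2q}}.
\ee
\end{theorem}

\begin{proof}
Fix $\tau$ as in Lemma \ref{loc}. On $\Omega_\tau$ we have $d\asymp r$ and $\phi\asymp r^{-a}$, so that
\be\label{good}
U\asymp r^{m/p}v,\qquad d\nu\asymp r^{-m-1}dr\,d\theta\,dz.
\ee

(i) We apply an $L^1$ Hardy inequality to a power of $v$, as in \cite{Maz,FTT}. The exponent we use,
\[
s=1+q(p-1)/p\in(p,q),
\]
also occurs in the treatment of one subspace in \cite{BKS}. Let $Z=\int_{\Omega_\tau}U^sd\nu$. Since $\nu(D^*_\iota\cap\Omega_\tau)\le C$, H\"older's inequality gives
\[
\|(G_\iota)\|_{\ell^{q/p}}\le\|(G_\iota)\|_{\ell^{s/p}}\le CZ^{p/s}.
\]
The number $\sigma=m(s/p-1)$ is positive because $m\ge1$. For fixed $\theta$ and $z$, integration by parts yields
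\[
\sigma\int_0^\infty r^{\sigma-1}v^sdr\le s\int_0^\infty r^\sigma v^{s-1}|\nabla v|\,dr.
\]
We integrate over $\Sigma_\tau\times\R^m$ and use (\ref{good}) and (\ref{split}):
\[
Z\le C\int_{\Omega_\tau}U^{s-1}d^{n/p}\phi|\nabla v|\,d\nu\le C\xe Z+C_\xe\int_{\Omega_\tau}U^{s-1}(d^ne_u)^{1/p}d\nu.
\]
Choose $\xe$ small and apply H\"older's inequality, noting that $(s-1)p/(p-1)=q$. We get $Z\le CQ[u]^{1/p}N_q[u]^{(s-1)/p}$. Lemma \ref{loc} with $\kappa=0$ now gives
\[
N_q[u]\le CQ[u]+CQ[u]^{1/s}N_q[u]^{1-1/s},
\]
and (\ref{hsm}) follows from Young's inequality.

(ii) Here $r=|x|$ and $a>0$. Hence $|\nabla\phi|\ge a\phi/r$ in $\Omega$, and $|\nabla\phi|\asymp\phi/r$ in $\Omega_\tau$. Put $t=\ln r$ and
\[
g(t)=\int_{\Sigma_\tau}v^p\,d\theta,\qquad f(t)=\int_{\Sigma_\tau}F(v,|v_t|)\,d\theta.
\]
On $\Omega_\tau$ we have $e_u\ge cr^{-n}F(v,|v_t|)$. Using also (\ref{good}) and H\"older's inequality, we obtain
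\be\label{fg}
\int_\R f\,dt\le CQ[u],\qquad\int_\R g\,dt\le CH[u],\qquad\|(\omega_\iota G_\iota)\|_{\ell^{q/p}}\le C\|\omega g\|_{L^{q/p}(dt)}.
\ee
For $0<\xe\le1$,
\[
v^{p-1}|v_t|\le\xe v^p+C\xe^{-1}F(v,|v_t|).
\]
Indeed, this is trivial if $|v_t|\le\xe v$. If $\xe v<|v_t|\le v$, then $F\asymp v^{p-2}v_t^2$, and if $|v_t|>v$, then $F\asymp|v_t|^p$. Consequently, for almost every $t$,
\be\label{gprime}
|g'|\le\xe g+C\xe^{-1}f\qquad\mbox{for all }\xe\in(0,1].
\ee
Integrating and optimizing in $\xe$, we find $\sup g\le CQ[u]^{1/2}(Q[u]+H[u])^{1/2}$. Since
\[
\|g\|_{q/p}\le(\sup g)^{1-p/q}\|g\|_1^{p/q},
\]
inequality (\ref{interp}) follows from (\ref{fg}) and Lemma \ref{loc} with $\kappa=0$.

Now let $u$ be supported in $\{|x|<1\}$. For $t<0$ we have $X=1/(1-t)$ and $X_t=X^2$. With $\xe=X/2$, inequality (\ref{gprime}) becomes $X|g'|\le\frac12X^2g+Cf$. Since $\int X^2g\,dt=-\int Xg'\,dt$, it follows that
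\[
\int X^2g\,dt\le CQ[u],\qquad \sup Xg\le\int(X|g'|+X^2g)\,dt\le CQ[u].
\]
Therefore
\[
\int X^{1+q/p}g^{q/p}dt\le(\sup Xg)^{q/p-1}\int X^2g\,dt\le CQ[u]^{q/p}.
\]
Lemma \ref{loc} with $\kappa=1+p/q$ gives (\ref{log}).
\end{proof}

For the converse statements we need a family of test functions.

\begin{lemma}\label{test}
In the setting of Theorem \ref{lift}(ii), suppose that $\Lambda=0$. For every $T\ge1$ there is a test function $u_T$, supported in $\{e^{-2T}\le|x|\le e^{-T}\}$, such that
\[
Q[u_T]\le C/T,\qquad H[u_T]\le CT,\qquad N_q[u_T]\ge cT^{p/q},
\]
with $c,C>0$ independent of $T$.
\end{lemma}

\begin{proof}
We work in a component on which $\lambda=\Lambda=0$. Choose a Lipschitz $\psi\ge0$ with compact support in $\Sigma$ such that $\int_\Sigma\psi^p=1$ and $J[\psi]\le T^{-2}$. Let $w=r^{-a}\psi(\theta)$. The density $e_w$ is homogeneous of degree $-n$. Taking $\varphi=\psi^p/\psi_0^{p-1}$ in (\ref{EL}) and using (\ref{vec}), we see that $\int_\Sigma e_w\,d\theta\le CJ[\psi]$.

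Fix a nonzero $h_0\in C_0^\infty(-2,-1)$ with $0\le h_0\le1$, and let $h=h_0^2$. Then $h^{p-2}h'^2=4h_0^{2p-2}h_0'^2$ is bounded. For $R\ge1$ put $\chi=h(R^{-1}\ln r)$ and $w_R=\chi w$. By (\ref{Fup}) and the bounds $a\phi/r\le|\nabla\phi|\le C\phi/d$, the last term of (\ref{cut}) is at most $CR^{-2}w^pd^{1-p}r^{-1}$. It vanishes off the support of $\chi$. Thus
\be\label{wR}
Q[w_R]\le CRT^{-2}+CZ/R,\qquad H[w_R]\le CR,\qquad\mbox{where }Z=\int_\Sigma\psi^pd^{1-p}d\theta.
\ee

To bound $Z$, note that it is a constant multiple of $\int w_1^pd^{1-p}r^{-1}dx$. We split this integral according to whether $d\ge\tau r$ or $d<\tau r$. Then we use (\ref{hold}) with $\delta=1$, inequality (\ref{interp}) for $q_0$, and (\ref{wR}) with $R=1$:
\[
Z\le C\tau^{1-p}+C\tau^{1/2}N_{q_0}[w_1]\le C\tau^{1-p}+C\tau^{1/2}(1+Z).
\]
Taking $\tau$ small gives $Z\le C$. Hence $u_T=w_T$ satisfies the first two estimates. Since $d\le1$ on $\Sigma$ and $(n-p)q/p\le n$, H\"older's inequality gives $N_q[u_T]^{q/p}\ge cT\int_\Sigma\psi^q\ge cT$.
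\end{proof}

\noindent{\em Proof of Theorem D:}
Suppose that (a) and (b) hold. If $m\ge1$ we use Theorem \ref{lift}(i). If $m=0$ we use (\ref{interp}) together with $H\le Q/\Lambda$. Conversely, (\ref{hsm}) for all $q$ obviously implies (a). If (b) failed, Lemma \ref{test} would contradict (\ref{hsm}).
\finedim

\noindent{\em Proof of Theorem A:}
Let $L$ be the largest linear subspace contained in all the $K_i$. Then $\dim L\le n-1$, and $\Omega$ and $V$ are invariant under translations in $L$. After a rotation, $L=\{y=0\}$. The set $\Omega$ is a finite union of convex sets, so it has finitely many components. Also $|V|\le Cd^{-p}$, because $d=\min d_i$. We are thus in the setting of Theorem D with $m=\dim L$.

We prove by downward induction on $\dim L$ that (a) holds for every polyhedral pair with $Q\ge0$.

\medskip\noindent{\bf Step 1.} The tangent pair.
Let $x_0\in\partial\Omega\setminus L$ and $I=\{i:x_0\in K_i\}$. For $i\in I$, let $K_i^0$ be the cone defined by those inequalities of $K_i$ that are equalities at $x_0$. Let $P_0$ be obtained from $P$ by setting the variables with index outside $I$ equal to zero. These data define a polyhedral pair $(\Omega_0,V_0)$, with functional $Q_0$.

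Near $x_0$ we have $K_i^0=K_i$ for $i\in I$, while $1/d_i$ is bounded for $i\notin I$. So in a small ball around $x_0$ the sets $\Omega_0$ and $\Omega$ coincide, and so do their distance functions. In particular $\Omega_0\neq\emptyset$.

All the $K_i^0$ contain $L+\R x_0$, whose dimension is $\dim L+1$. If $\dim L=n-1$ this is impossible, so no such $x_0$ exists and (a) is vacuous. This starts the induction.

Let $\delta\in(0,1]$ be a H\"older exponent of $P$. By homogeneity,
\[
|P(t)-P(t')|\le C(|t|+|t'|)^{p-\delta}|t-t'|^\delta.
\]
Hence, near $x_0$,
\be\label{tang}
|V-V_0|\le Cd^{\delta-p}.
\ee

\noindent{\bf Step 2.} We show that $Q_0\ge0$.
Given $u\in C_0^\infty(\Omega_0)$, let $u_\xe(x)=\xe^{-(n-p)/p}u((x-x_0)/\xe)$. The tangent pair is invariant under translation by $x_0$. Therefore $Q_0[u_\xe]=Q_0[u]$, and $u_\xe\in C_0^\infty(\Omega)$ for small $\xe$. By (\ref{tang}),
\[
0\le Q[u_\xe]=Q_0[u]+O(\xe^\delta),
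\]
and we let $\xe\to0$.

\medskip\noindent{\bf Step 3.} The local inequality.
By the induction hypothesis $(\Omega_0,V_0)$ satisfies (a), and it has at least one invariant direction. Theorem \ref{lift}(i) shows that $Q_0$ satisfies (\ref{hsm}) for every exponent in $(p,p^*]$. Let $u\in C_0^\infty(\Omega\cap B(x_0,\rho))$. From (\ref{tang}) and (\ref{hold}) with $\tau=1$,
\[
|Q[u]-Q_0[u]|\le C\rho^\delta N_{q_0}[u]\le C\rho^\delta Q_0[u].
\]
For small $\rho$ we conclude that $Q[u]\ge\frac12Q_0[u]\ge cN_q[u]$. The induction is complete.

\medskip\noindent{\bf Step 4.} Conclusion.
If $L\ne\{0\}$, Theorem \ref{lift}(i) gives (\ref{hsm}) for all $q$. So, whatever $L$ is, the pair satisfies (a) also for the trivial splitting $k=n$, $m=0$. For this splitting, Theorem D gives (\ref{hsm}) when $\Lambda>0$. Lemma \ref{test} shows that (\ref{hsm}) fails for each $q$ when $\Lambda=0$. This proves i). If $L\ne\{0\}$, we have just seen that (\ref{hsm}) holds, so $\Lambda>0$ by i). This proves ii).
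\finedim

\noindent{\em Proof of Theorem B:}
By Step 4 above, Theorem \ref{lift}(ii) and Lemma \ref{test} apply. For $\xe\le1$ we have $Q+H\le(Q+\xe H)/\xe$, so (\ref{interp}) gives the lower bound on $S(\xe)$. Testing with $u_T$, where $T=\xe^{-1/2}$, gives the upper bound.

Inequality (\ref{log}) is part of Theorem \ref{lift}(ii). Suppose that it holds with an exponent $\kappa$ in place of $1+q/p$. Since $X\asymp1/T$ on the support of $u_T$, we get $T^{(1-\kappa)p/q}\le C/T$ for all $T\ge1$. Hence $\kappa\ge1+q/p$.
\finedim

For the potentials of \cite{FTT} we obtain the following $L^p$ result.

\begin{corollary}\label{flag}
Let $1<p<n$, and let $\beta_1,\dots,\beta_{n-1}$ be real numbers such that the potential $\sum_{j<n}\beta_j|\bX_j|^{-p}$ satisfies $Q\ge0$ in $\R^n_+$. There is $\beta_n^*>0$ such that, for $V=\sum_{j\le n}\beta_j|\bX_j|^{-p}$:\\
(i) $Q\ge0$ if and only if $\beta_n\le\beta_n^*$.\\
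(ii) $Q[u]\ge C\|u\|_{p^*}^p$ holds with some $C>0$ if and only if $\beta_n<\beta_n^*$. As $\beta_n\uparrow\beta_n^*$, the best $C$ is comparable to $(\beta_n^*-\beta_n)^{1-p/(2n)}$.\\
(iii) If $\beta_n=\beta_n^*$, then for $u$ supported in the unit ball,
\[
Q[u]\ge C\Big(\int_{\R^n_+}X(|x|)^{\frac{2n-p}{n-p}}|u|^{p^*}dx\Big)^{\frac p{p^*}},
\]
and the exponent of $X$ is sharp.
\end{corollary}

\begin{proof}
Take $K_1=\{x_1\le0\}$ and $K_j=\{\bX_j=0\}$ for $j\ge2$. The cones $K_1,\dots,K_{n-1}$ contain the $x_n$-axis. By Theorem A ii), the number $\Lambda$ of the first potential is positive, and we call it $\beta_n^*$. For $V$ we then have $\Lambda=\beta_n^*-\beta_n$, and Theorems A and B apply.
\end{proof}

\noindent{\bf Remark} The corollary covers every $(\beta_1,\dots,\beta_n)$ for which $Q\ge0$. Indeed, Step 2 above, applied at $x_0=(0,\dots,0,1)$, shows that the last term of the potential may be dropped.

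\section{The best constant in the half-space}

In this section $p=2$, $\Omega=\R^n_+$, and $V=\sum\beta_j|\bX_j|^{-2}$ with $\beta_j$ as in (\ref{beta}). Constants depend only on $n$. Put $a_j=|\alpha_j|$, $r_j=|\bX_j|$ and $r=r_n$. We use the polar coordinates $(r,\theta_1,\dots,\theta_{n-1})\in(0,\infty)\times(0,\pi)^{n-1}$ given by
\[
r_j=r_{j+1}\sin\theta_j,\qquad x_{j+1}=r_{j+1}\cos\theta_j.
\]
The Jacobian and the gradient are
\[
\mathcal J=r_2\cdots r_n=r^{n-1}\prod_{j<n}(\sin\theta_j)^{j-1},\qquad|\nabla v|^2=v_r^2+\sum_{j<n}r_{j+1}^{-2}v_{\theta_j}^2.
\]
The ground state found in \cite[Section 2]{FTT} takes the form
\[
\phi=r^{a_n+1-\frac n2}\psi,\qquad\psi=\prod_{j<n}(\sin\theta_j)^{a_j+1-\frac j2}.
\]
It satisfies $-\Delta\phi=V\phi$, so that $Q[\phi v]=\int\phi^2|\nabla v|^2dx$.

\medskip\noindent{\em Proof of Theorem C:}

\smallskip\noindent{\bf Step 1.} The lower bound in i).
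We may assume that $a_n>0$. As in \cite{FTT}, we pass through an $L^1$ inequality with weight $w=\phi^\gamma$, where $\gamma=2(n-1)/(n-2)$. To follow the dependence on $\alpha$, we treat each coordinate separately. We have
\[
w\mathcal J=r^{c_n}\prod_{j<n}(\sin\theta_j)^{c_j},\qquad c_j=\gamma a_j+\frac{n-j}{n-2}\asymp b_j\quad(1\le j\le n).
\]
For $0\le f\in C_0^1(\R^n_+)$ let
\[
I=\int w|\nabla f|\,dx,\qquad A_j=\int\frac{wf}{r_j}\,dx.
\]
Integration by parts in $r$ gives $A_n\le I/c_n$. In one angular variable, for $c>0$,
\[
c\int_0^\pi\sin^{c-1}\theta\cos^2\theta\,f\,d\theta=\int_0^\pi\sin^c\theta\,(f\sin\theta-f'\cos\theta)\,d\theta.
\]
Since $\cos^2\theta=1-\sin^2\theta$, it follows that
\[
\int_0^\pi\sin^{c-1}\theta\,f\,d\theta\le\frac1c\int_0^\pi\sin^c\theta\,|f'|\,d\theta+\Big(1+\frac1c\Big)\int_0^\pi\sin^c\theta\,f\,d\theta.
\]
As $r_{j+1}$ does not depend on $\theta_j$, this yields $A_j\le I/c_j+(1+1/c_j)A_{j+1}$ for $j<n$. For such $j$ we have $c_j\ge1/(n-2)$, and therefore
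\be\label{Aj}
A_j\le CI/M_j,\qquad 1\le j\le n.
\ee

Next let $\varrho=\sin^c\theta$. By Bernoulli's inequality, $\varrho\ge1/2$ on the interval $|\theta'-\pi/2|\le(1+c)^{-1/2}$. If $\theta'$ lies in this interval and $\theta\in(0,\pi)$, then $\varrho\ge\varrho(\theta)/2$ between $\theta$ and $\theta'$, because $\varrho$ is unimodal. Thus $\varrho(\theta)f(\theta)\le f(\theta')+2\int\varrho|f'|$. Averaging over $\theta'$ gives
\be\label{sup}
\sup_\theta\varrho f\le2\int_0^\pi\varrho|f'|\,d\theta+\sqrt{1+c}\int_0^\pi\varrho f\,d\theta.
\ee

Put $h_j=wf\mathcal J/r_{j+1}$ for $j<n$, and $h_n=wf\mathcal J$. Let $m_j$ be the supremum of $h_j$ in the $j$-th variable, integrated over the remaining variables; here $r$ counts as the $n$-th variable. Since $r^{c_n}$ is increasing, $m_n\le I$. By (\ref{sup}) and (\ref{Aj}),
\[
m_j\le2I+\sqrt{1+c_j}\,A_{j+1}\le CI\Big(1+\frac{\sqrt{b_j}}{M_{j+1}}\Big),\qquad j<n.
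\]
Now $h_1\cdots h_n=(wf)^n\mathcal J^{n-1}$. The Loomis--Whitney inequality \cite{LW}, in the functional form used in Gagliardo's proof of the Sobolev inequality, gives
\[
\Big(\int(wf)^{\frac n{n-1}}dx\Big)^{\frac{n-1}n}=\Big(\int\prod_{j=1}^nh_j^{\frac1{n-1}}\,dr\,d\theta\Big)^{\frac{n-1}n}\le\prod_{j=1}^nm_j^{\frac1n}\le C\,\Pi^{-\frac1n}I.
\]
Take $u=\phi v$ and $f=|v|^\gamma$. The left side is then $\|u\|_{2^*}^\gamma$. By the Cauchy--Schwarz inequality, $I\le\gamma\|u\|_{2^*}^{\gamma-1}Q[u]^{1/2}$. Hence $C(\alpha)\ge c\,\Pi^{2/n}$.

\medskip\noindent{\bf Step 2.} Proof of ii).
In this step we write $u=r^{1-n/2}\psi v$ and $t=\ln r$, and we set $d\mu=\prod_{j<n}(\sin\theta_j)^{2a_j+1}d\theta_j$. The ground state identity for $\alpha_n=0$ gives
\[
Q[u]=\mathcal E_\alpha[v]:=\iint\Big(v_t^2+a_n^2v^2+\sum_{j<n}\frac{r^2}{r_{j+1}^2}v_{\theta_j}^2\Big)d\mu\,dt.
\]

We claim that $\mathcal E_\alpha[v]\ge C(\alpha)\|u\|_{2^*}^2$ remains true for $v=v_1+v_2(t)$, where $v_1\in C_0^\infty(\R^n_+)$ and $v_2\in C_0^\infty(\R)$. Since $2a_j+1\ge1$, there are logarithmic cutoff functions $\zeta_j\in C_0^\infty(0,\pi)$, $0\le\zeta_j\le1$, that tend to $1$ and make $\int(\sin\theta)^{2a_j+1}\zeta_j'^2\,d\theta$ arbitrarily small. Choose $\zeta_{n-1}$ first, then $\zeta_{n-2}$, and so on. The factor $r/r_{j+1}$ is bounded on the support of $\zeta_{j+1}\cdots\zeta_{n-1}$. So $\mathcal E_\alpha[v_2(1-\prod\zeta_j)]$ can be made arbitrarily small, and Fatou's lemma proves the claim.

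The radial case of the sharp Sobolev inequality, after a dilation in $t$, reads
\[
\inf_{v_2}\frac{\int(v_2'^2+a_n^2v_2^2)\,dt}{\big(\int|v_2|^{2^*}dt\big)^{2/2^*}}=\frac{S_n}{|\mathbb S^{n-1}|^{2/n}}\Big(\frac{2a_n}{n-2}\Big)^{\frac{2(n-1)}n}.
\]
The integrals of $\psi^2$ and $\psi^{2^*}$ over the half-sphere are
\[
\prod_{j<n}W(2a_j+1)\qquad\mbox{and}\qquad\prod_{j<n}W\Big(\frac{2na_j+n+2-2j}{n-2}\Big).
\]
Thus $C_0(\alpha)$ is the infimum of $\mathcal E_\alpha[v]/\|u\|_{2^*}^2$ over functions $v=v_2(t)$. In particular $C(\alpha)\le C_0(\alpha)$.

For the other bound we separate the lowest angular mode, as is done for cones in \cite{BFT2}. Given $v\in C_0^\infty(\R^n_+)$, let $\bar v(t)$ be its $\mu$-average and let $v^\perp=v-\bar v$. Then $\mathcal E_\alpha[v]=\mathcal E_\alpha[\bar v]+\mathcal E_\alpha[v^\perp]$.

The measure $\sin^c\theta\,d\theta$ on $(0,\pi)$ has spectral gap $c+1$, the first nonzero eigenvalue of the Gegenbauer operator. So the product measure $\mu$ has spectral gap at least $2$. Since $r\ge r_{j+1}$, we get $\iint(v^\perp)^2d\mu\,dt\le\mathcal E_\alpha[v^\perp]$. With $\tilde\alpha=(\alpha_1,\dots,\alpha_{n-1},-1)$, this gives $\mathcal E_{\tilde\alpha}[v^\perp]\le2\mathcal E_\alpha[v^\perp]$. The triangle inequality and the claim now yield
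\[
\|u\|_{2^*}\le\Big(\frac{\mathcal E_\alpha[\bar v]}{C_0(\alpha)}\Big)^{\frac12}+\Big(\frac{2\mathcal E_\alpha[v^\perp]}{C(\tilde\alpha)}\Big)^{\frac12}\le\Big(\frac1{C_0(\alpha)}+\frac2{C(\tilde\alpha)}\Big)^{\frac12}Q[u]^{\frac12}.
\]
This proves ii). Note that $C(\tilde\alpha)>0$ by Step 1.

\medskip\noindent{\bf Step 3.} The upper bound in i).
If $0<a_n<1$, then $M_j=a_n$ for every $j$. Both values of $W$ in the $j$-th factor of $C_0(\alpha)$ are comparable to $b_j^{-1/2}$. Hence
\[
C(\alpha)\le C_0(\alpha)\asymp a_n^{\frac{2(n-1)}n}\prod_{j<n}b_j^{-\frac1n}=\Pi^{\frac2n}.
\]
The case $a_n=0$ follows, because $C(\alpha)$ is nondecreasing in $a_n$.

Let $a_n\ge1$, so that $1\le M_1\le\dots\le M_n=a_n$. Let $x^0$ be the point with $r=M_n$ and with angles $\theta_j^0\in(0,\pi/2]$ given by $\sin\theta_j^0=M_j/M_{j+1}$. Consider the box
\[
D=\Big\{|r-M_n|\le\frac12,\quad|\theta_j-\theta_j^0|\le\frac1{2M_{j+1}}\ \ (j<n)\Big\},
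\]
and the concentric box $D'$ of half the size. On $D$,
\be\label{ratio}
\Big|\frac{\sin\theta_j}{\sin\theta_j^0}-1\Big|\le\frac1{2M_j},\qquad\Big|\frac r{M_n}-1\Big|\le\frac1{2a_n}.
\ee
Consequently, on $D$,
\[
r_j\asymp M_j,\qquad dx\asymp dr\prod_{j<n}M_{j+1}d\theta_j,\qquad\phi\asymp\phi(x^0)\prod_{j<n}\Big(\frac{\sin\theta_j}{\sin\theta_j^0}\Big)^{a_j}.
\]

Let $s\in\{2,2^*\}$. If $b_j\le M_{j+1}$, then $M_j=b_j$, and the $j$-th factor in the last product is comparable to $1$ by (\ref{ratio}). Otherwise $\theta_j^0=\pi/2$. In that case the integral of $(\sin\theta_j)^{sa_j}$ over the $j$-th side of either box is comparable to $\min\{1/M_{j+1},b_j^{-1/2}\}$. Combining the two cases,
\[
\int_D\phi^sdx\asymp\int_{D'}\phi^sdx\asymp\phi(x^0)^s\,\Pi.
\]
Take a cutoff function $v$ supported in $D$, equal to $1$ on $D'$, with $|\nabla v|\le C$. Testing (\ref{ftt}) with $\phi v$ gives $C(\alpha)\le C\,\Pi^{1-2/2^*}=C\,\Pi^{2/n}$.
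\finedim

\section{Further applications and a counterexample}

Theorem A ii) applies to every wedge $\{x_1,\dots,x_k>0\}$ with $k<n$, and to non-convex dihedral angles. In these domains the potential may be $\mu d^{-p}$ with the best constant $\mu$, whether or not its value is known. Another example is the many-particle Hardy inequality, studied for $p=2$ in \cite{HHLT}.

\begin{corollary}\label{many}
Let $1<p<k$, $N\ge2$ and $n=kN$. Write $x=(x^1,\dots,x^N)$ with $x^i\in\R^k$. Let $\mu$ be the largest number for which the following inequality holds on $C_0^\infty(\R^n)$ with $C=0$:
\[
\int_{\R^n}|\nabla u|^pdx\ge\mu\sum_{i<j}\int_{\R^n}\frac{|u|^p}{|x^i-x^j|^p}dx+C\Big(\int_{\R^n}|u|^{p^*}dx\Big)^{\frac p{p^*}}.
\]
Then the inequality holds with the same $\mu$ and some $C>0$.
\end{corollary}

\begin{proof}
The subspaces $\{x^i=x^j\}$ all contain the diagonal, and the distance to $\{x^i=x^j\}$ is $|x^i-x^j|/\sqrt2$. Theorem A ii) gives the result for functions supported away from these subspaces. Their codimension is $k>p$, so such functions are dense in $W^{1,p}(\R^n)$. Every term is continuous on $W^{1,p}(\R^n)$ by the Hardy and Sobolev inequalities.
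\end{proof}

We finally show that condition (a) cannot be removed from Theorem D, even when both alternatives in (b) hold.

\begin{theorem}
Let $p=2$, $n\ge3$ and $\Omega=\R^n_+$. There is a potential $V=V(x_1,x_2)$, smooth in $\Omega$ and homogeneous of degree $-2$, such that $x_1^2V$ is bounded and $\Lambda\ge1$, but $Q[u]\ge C\|u\|_{2^*}^2$ fails for every $C>0$.
\end{theorem}

\begin{proof}
Let $h$ be a mollification, at scale $1$, of the function $s\mapsto-\mathrm{dist}(s,\{4,4^2,4^3,\dots\})$. Then $h'$ and $h''$ are bounded. With $r=(x_1^2+x_2^2)^{1/2}$ put
\[
\phi=\exp\big(2h(\ln(r/x_1))\big),\qquad V=-\frac{\Delta\phi}\phi-\frac1{r^2}.
\]
Then $|V|\le Cx_1^{-2}$, and
\[
Q[\phi v]=\int\phi^2\big(|\nabla v|^2+r^{-2}v^2\big)dx\ge H[\phi v].
\]

For large $j$ let $\xe=e^{-4^j}$ and $R=e^j$. Write $x'=(x_2,\dots,x_n)$ and $x_0'=(1,0,\dots,0)$. On the set where $\xe/R\le x_1\le R\xe$ and $|x'-x_0'|\le R\xe$ we have, uniformly in $j$,
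\[
r\asymp1,\qquad\phi\asymp\min\{x_1/\xe,\,\xe/x_1\}^2.
\]
Take $v=\eta(x_1)\zeta((x'-x_0')/(R\xe))$, where $\zeta$ is a fixed cutoff function supported in the unit ball. Here $0\le\eta\le1$ is supported in $[\xe/R,R\xe]$, equals $1$ on $[2\xe/R,R\xe/2]$, and satisfies $|\eta'|\le C/x_1$. Then
\[
Q[\phi v]\le C(R\xe)^{n-1}\Big(\frac1{R^3\xe}+\frac\xe{(R\xe)^2}+\xe\Big)\le C\xe^{n-2}R^{n-3},
\]
whereas $\int(\phi v)^{2^*}dx\ge c\,\xe^nR^{n-1}$. Therefore $Q[\phi v]/\|\phi v\|_{2^*}^2\le CR^{-2/n}$, which tends to zero as $j\to\infty$.
\end{proof}

\end{document}
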